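\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\def\bC{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\ft{{\mathfrak t}}
\def\fc{{\mathfrak c}}

\title{Critical values of iterates: tautness and torus symmetry}
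\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an arbitrary endomorphism of $\bP^N$ of degree at least two. We prove that, as soon as $n$ exceeds an explicit bound depending only on $N$, the complement of the critical values of $f^n$ has a finite \'etale cover which is the product of a taut affine variety and the largest torus of symmetries of $f$. The complement is therefore taut if and only if no iterate of $f$ is weighted homogeneous. This removes the postcritical finiteness assumption from a theorem of Sun and Zhao, and turns their alternative into an equivalence. For polarized endomorphisms of rationally connected manifolds, the absence of torus symmetry gives Kobayashi hyperbolicity for large $n$, hyperbolic embedding modulo a totally invariant set, and completeness in the postcritically finite case.
\end{abstract}

\maketitle
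\tableofcontents

\section{Introduction}

Let $f$ be a finite surjective endomorphism of a complex projective manifold $X$ of dimension $N\geq1$. We study the divisor of critical values of $f^n$ and its complement,
\[
B_n:=\bigcup_{j=1}^n f^j(\Crit(f)),\qquad V_n:=X\setminus B_n .
\]
Thus $V_n$ is the largest open set over which $f^n$ is an unramified covering. The map $f$ is \emph{postcritically finite} (PCF) when the sequence $(B_n)$ is stationary, and its final value is then the postcritical divisor $P_f$. Recall that a complex manifold is \emph{taut} when any sequence of holomorphic discs in it that is not compactly divergent has a convergent subsequence. Complete Kobayashi hyperbolicity implies tautness, tautness implies Kobayashi hyperbolicity, and the latter rules out nonconstant entire curves; see \cite{Kob}.

Forn\ae ss and Sibony \cite{FS} proved that for a \emph{generic} endomorphism of $\bP^2$, the critical curve and its first four images have a complete hyperbolic complement. Koch \cite{Koch} constructed PCF maps with hyperbolic postcritical complement in every dimension. The closest result to ours is due to Sun and Zhao \cite{SZ}. They show that if $f:\bP^N\to\bP^N$ is PCF and $\bP^N\setminus P_f$ is not taut, then $f$ is monomial or preserves a nontrivial rational fibration. As they point out, a fibration is not always an obstruction to hyperbolicity. Their proof of tautness lifts discs through arbitrarily high iterates, which is possible only because $f$ is PCF.

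We determine the exact obstruction, for every endomorphism. An algebraic torus $T\subset\Aut(X)$ is a \emph{symmetry torus} of $f$ if there is an endomorphism $\phi$ of $T$ such that
\[
f\circ t=\phi(t)\circ f\qquad\text{for all }t\in T.
\]
Since $f$ is finite, $\phi$ is an isogeny. Hence $T$ preserves $\Crit(f^n)$ and $B_n$. If $T$ is nontrivial, every $V_n$ therefore contains entire curves.

\begin{example}
An endomorphism $[F_0:\cdots:F_N]$ of $\bP^N$ of degree $d$ is \emph{weighted homogeneous} if, in suitable homogeneous coordinates, there are integers $w_0,\dots,w_N$, not all equal, such that
\[
F_j(t^{w_0}x_0,\dots,t^{w_N}x_N)=t^{dw_j}F_j(x_0,\dots,x_N),\qquad 0\leq j\leq N.
\]
Such a map has a one-dimensional symmetry torus.
\end{example}

Our main result says that symmetry is the only obstruction, and that the number of steps needed to see this can be bounded independently of the map and of its degree.

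\begin{mainthm}\label{thm:A}
Let $f:\bP^N\to\bP^N$ be an endomorphism of degree $d\geq2$. Then $f$ has a largest symmetry torus $T_f$, namely the identity component of the group of projective transformations preserving $\Crit(f^{2N+1})$. Suppose that
\begin{equation}\label{eq:bound}
n\geq 2N+1+\log_d\bigl(4(N+1)^{N+2}\bigr).
\end{equation}
Then there are a taut smooth affine variety $W$ and a finite \'etale covering
\[
T_f\times W\longrightarrow V_n
\]
which maps each $T_f\times\{w\}$ onto a $T_f$-orbit. Consequently, two points of $V_n$ are at Kobayashi pseudodistance zero if and only if they lie in the same $T_f$-orbit, and the following are equivalent:
\begin{enumerate}
\item $V_n$ is taut;
\item $V_n$ is Kobayashi hyperbolic;
\item $V_n$ contains no nonconstant entire curve;
\item $T_f$ is trivial;
\item no iterate of $f$ is weighted homogeneous.
\end{enumerate}
\end{mainthm}

Condition \eqref{eq:bound} holds in all degrees when $n\geq 2N+3+(N+2)\log_2(N+1)$. It holds for $n=3N+5$ when $d>N$, and for $n=2N+2$ when $d$ is large. In Section~\ref{sec:toy} we show that in every degree at least $N+1$ steps can be necessary. The bound is thus optimal up to a factor of two in large degree. We do not determine the exact threshold.

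Our second result concerns more general varieties, and the behavior near the boundary. An endomorphism is \emph{polarized} if $f^*H\sim qH$ with $H$ ample and $q\geq2$. We say that $V_n$ is \emph{hyperbolically embedded modulo} a closed set $\cE\subset X$ if any two distinct points of $X$, not both in $\cE$, have neighborhoods whose traces on $V_n$ are at positive Kobayashi distance.

\begin{mainthm}\label{thm:B}
Let $f$ be a polarized endomorphism of a rationally connected projective manifold $X$, with no nontrivial symmetry torus. There is a proper algebraic subset $\cE\subset X$ with $f^{-1}(\cE)=\cE$ such that, for all large $n$, the manifold $V_n$ is Kobayashi hyperbolic and hyperbolically embedded modulo $\cE$. If $f$ is PCF, or if $\cE$ is finite, then $V_n$ is complete hyperbolic for all large $n$.
\end{mainthm}

The set $\cE$ cannot be omitted: Sun and Zhao give a PCF map of $\bP^2$ whose postcritical complement is taut but not hyperbolically embedded. When $X=\bP^N$, the components of $\cE$ are linear by a theorem of Luo and Meng \cite{LM}, which we do not use. We leave open the completeness of $V_n$ when $f$ is not PCF and $\dim\cE>0$. In the setting of \cite{SZ}, Theorem~\ref{thm:B} gives a full answer.

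\begin{maincor}\label{cor:C}
Let $f$ be a polarized PCF endomorphism of a rationally connected projective manifold $X$. Exactly one of the following holds:
\begin{enumerate}
\item $X\setminus P_f$ is complete Kobayashi hyperbolic, hence taut;
\item $f$ has a nontrivial symmetry torus.
\end{enumerate}
\end{maincor}

A nontrivial symmetry torus either has a dense orbit, or its rational quotient is a nontrivial $f$-equivariant fibration. These correspond to the two alternatives of \cite{SZ}. So the only fibrations that obstruct tautness are quotients by tori acting regularly on $X$.

\subsection{Strategy and plan}
We take two ideas from \cite{SZ}. The first is to study the unit maps of a tower of open sets, together with the stabilizers of their images and the invariant fields they define. The second is to move the center of a disc out of a bad set by lifting it through an iterate.

Section~\ref{sec:toy} contains the example giving the lower bound. In Section~\ref{sec:fields} we show that the relevant invariant fields come from torus actions, because their logarithmic vector fields form a module equal to its own pullback. In Section~\ref{sec:units} we deduce that the stabilizer reaches its final dimension within $2N+1$ steps. A flecnode computation then gives a hypersurface of controlled degree containing every curve that is a straight line in the logarithms of the units and does not lie in an orbit.

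Section~\ref{sec:taut} proves that an affine variety with no such curve is taut. In Section~\ref{sec:proof} we observe that a reduced fiber of $f^n$ does not fit in the flecnode hypersurface, and we prove Theorem~\ref{thm:A} by using all inverse branches of $f^n$ at once. This proof does not use Yamanoi's theorem \cite{Yam}. Theorem~\ref{thm:B}, which does, is proved in Section~\ref{sec:rc}.

\section{Toy example: a shifted power map}\label{sec:toy}

For $N\geq1$ and $d\geq2$, let $f$ be the endomorphism of $\bP^N$ induced by
\[
F(x_0,\dots,x_N)=(x_1^d,\dots,x_N^d,\;x_0^d+x_1^d).
\]
We claim that $f$ has no nontrivial symmetry torus, although $V_N$ contains entire curves. We have
\[
x_i\circ F^j=x_{i+j}^{d^j}\quad(i+j\leq N),\qquad
x_N\circ F^j=x_{j-1}^{d^j}+x_j^{d^j}\quad(1\leq j\leq N).
\]
A symmetry torus preserves every component of every $\Crit(f^n)$. It is diagonal because $\Crit(f)$ consists of the coordinate hyperplanes. It also preserves the hypersurfaces $\{x_N\circ F^j=0\}$ for $1\leq j\leq N$, so it is trivial.

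On the other hand, $x_1\circ F^{N-1}$ is a power of $x_N$, and the other coordinates of $F^{N-1}$ do not involve $x_N$. So $f^{N-1}$ transforms the scaling of $x_N$ into a scaling of $x_1$. As $f$ is the $d$-th power map followed by a linear map, $f^N$ intertwines two nontrivial $\bC^*$-actions. The second one preserves $V_N$, which proves the claim.

\section{Invariant fields and torus actions}\label{sec:fields}

\subsection{Logarithmic vector fields}\label{subsec:log}
Let $g:Z\to Z$ be a finite surjective endomorphism of a smooth variety. Put $K=\bC(Z)$, and let $\bC\subset L\subset K$ be a subfield with $g^*L\subset L$. A prime divisor is \emph{horizontal} if every element of $L^*$ has order zero along it, and \emph{vertical} otherwise. The field $L$ is algebraic over $g^*L$, so a prime divisor $D$ is horizontal if and only if $g(D)$ is.

A \emph{boundary} for $L$ is a finite, possibly empty, set $\cH$ of horizontal prime divisors which contains the horizontal components of $\Crit(g)$ and all components of $g^{-1}(D)$ for $D\in\cH$. Given $\cH$, let $\cT$ be the sheaf of regular vector fields that annihilate $L$ and are tangent to the members of $\cH$. It is a reflexive sheaf of rank $\trdeg(K/L)$.

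Every rational vector field $\eta$ has a unique rational \emph{lift} $\xi$, characterized by $\xi(a\circ g)=(\eta a)\circ g$ for $a\in K$.

\begin{lem}\label{lem:pullback}
Lifting induces an isomorphism $g^*\cT\simeq\cT$.
\end{lem}

\begin{proof}
A derivation annihilating $g^*L$ annihilates $L$, so lifting is an isomorphism at the generic point. Since $g$ is flat, both sheaves are reflexive. It remains to compare them at the generic point of a prime divisor $D$.

A regular vector field $\xi$ annihilating $L$ is tangent to every vertical divisor. Indeed, if $z$ is a local equation of such a divisor, then $L$ contains some $z^ku$ with $k\neq0$ and $u$ a unit, and $k\,\xi z/z=-\xi u/u$. So we may add the vertical divisors to $\cH$ without changing $\cT$. Call the resulting set $\cH'$. The components of the preimages of the members of $\cH$ lie in $\cH$ and are at least $\#\cH$ in number, so they exhaust $\cH$. Hence $D\in\cH'$ if and only if $g(D)\in\cH'$.

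If $D\notin\cH'$, then $g$ is \'etale at a general point of $D$, and a basis of vector fields lifts to a basis. If $D\in\cH'$, then at a general point of $D=\{z_1=0\}$ the map has the form $(z_1^e,z_2,z_3,\dots)$. The logarithmic basis $z_1\partial_1,\partial_2,\dots$ lifts to the logarithmic basis $e^{-1}z_1\partial_1,\partial_2,\dots$. In both cases we conclude by intersecting with the vector fields annihilating $L$, an operation which commutes with flat pullback.
\end{proof}

\subsection{Linearization}
From now until Section~\ref{sec:proof}, $f$ is an endomorphism of $\bP^N$ of degree $d\geq2$. We put $m=N+1$ and fix a homogeneous lift $F:\bC^m\to\bC^m$. It is finite and flat. A torus $S\subset\GL_m$ is \emph{normalized by $F$} if $F\circ s=\phi(s)\circ F$ for an endomorphism $\phi$ of $S$, necessarily an isogeny.

\begin{prop}\label{prop:linear}
Let $L\subset K=\bC(x_0,\dots,x_N)$ be a subfield containing $\bC$ and stable under $F^*$ and under homotheties. Suppose that $L$ has a boundary $\cH$ consisting of cones. Then there is a torus $S\subset\GL_m$ of dimension $\trdeg(K/L)$ which is normalized by $F$ and fixes every element of $L$.
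\end{prop}

\begin{proof}
The module $E=H^0(\bC^m,\cT)$ is graded, a vector field having degree $k$ if it raises degrees by $k$. Lifting multiplies degrees by $d$. By flatness and Lemma~\ref{lem:pullback}, the pullback of the minimal graded free resolution of $E$ is again a minimal graded free resolution of $E$, with all degree shifts multiplied by $d$. By uniqueness, all shifts are zero. Minimality then forces the resolution to have length zero. So $E$ is free on the space $E_0$ of its linear vector fields, $\dim E_0=\trdeg(K/L)$, and lifting is a bijection of $E_0$.

Let $S$ be the identity component of the algebraic subgroup of $\GL_m$ fixing $L$ pointwise and preserving the members of $\cH$. Its Lie algebra is $E_0$. For $\xi\in E_0$ and $k\geq1$ there is $\eta\in E_0$ with
\begin{equation}\label{eq:flow}
F^k(e^{t\xi}x)=e^{t\eta}F^k(x).
\end{equation}
Suppose that $\xi\neq0$ is nilpotent, and choose $x$ with $\xi x\neq0$. Since $F^k$ vanishes only at the origin, the left side of \eqref{eq:flow} is a polynomial in $t$ of degree at least $d^k$. But a polynomial solution of $y'=\eta y$ has degree less than $m$. This is absurd for large $k$. Hence $\Lie S$ has no nonzero nilpotent element, and $S$ is a torus.

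By \eqref{eq:flow}, for each $s\in S$ there is $\phi(s)\in S$ with $F\circ s=\phi(s)\circ F$. It is unique because $F$ is surjective. The graph of $\phi$ is a closed subgroup of $S\times S$, so $\phi$ is an algebraic homomorphism.
\end{proof}

\begin{lem}\label{lem:weight}
Let $S$ be a nontrivial torus normalized by $F$. Then some irreducible factor of $\det dF$ is not fixed by $S$.
\end{lem}

\begin{proof}
Choose a one-parameter subgroup of $S$ whose largest weight $w$ on linear forms is positive. Take coordinates that are weight vectors, with $x_0,\dots,x_a$ being those of weight $w$. The span of the components of $F$ is $S$-stable, so it has a basis $F_0,\dots,F_N$ of weight vectors.

The $F_j$ of weight $dw$ involve only $x_0,\dots,x_a$. They are algebraically independent, so there are at most $a+1$ of them. The other $F_j$ vanish on $\{x_{a+1}=\dots=x_N=0\}$, where $F$ has no nontrivial zero, so there are at least $a+1$ of weight $dw$. The Jacobian matrix is therefore block triangular, and $\det dF$ has a factor of degree $(a+1)(d-1)>0$ in $\bC[x_0,\dots,x_a]$. Its irreducible factors have positive weight.
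\end{proof}

\section{Unit maps and straight germs}\label{sec:units}

\subsection{Stabilizers}\label{subsec:stab}
For $g:Z\to Z$ as in \S\ref{subsec:log}, put $Z_n=Z\setminus\Crit(g^n)$. The group $M_n=\cO(Z_n)^*/\bC^*$ is free of finite rank. Units representing a basis define the \emph{unit map}
\[
\Theta_n:Z_n\longrightarrow\bG_n
\]
to the torus with character group $M_n$. Let $Y_n$ be the Zariski closure of the image, and let $A_n\subset\bG_n$ be the identity component of its stabilizer. Let $M_n'\subset M_n$ be the group of characters trivial on $A_n$. We write $K_n$ and $L_n$ for the algebraic closures in $K$ of $\bC(M_n)$ and $\bC(M_n')$. Their transcendence degrees over $\bC$ are $\dim Y_n$ and $\dim Y_n-\dim A_n$.

A dominant morphism $Z_{n+1}\to Z_n$ pulls units back to units. It thus induces a homomorphism $\bG_{n+1}\to\bG_n$ which, up to a translation, maps $Y_{n+1}$ dominantly to $Y_n$. This homomorphism sends $A_{n+1}$ into $A_n$. Applying this to the inclusion and to $g$, we get
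\begin{equation}\label{eq:fields}
K_n\cup g^*K_n\subset K_{n+1},\qquad L_n\cup g^*L_n\subset L_{n+1}.
\end{equation}

We now take $g=F$. The set $\cP_n$ of irreducible factors of $\det dF^n$, taken up to constants, is a basis of $M_n$. Put $r=2N+1$, and let $\widehat T$ be the identity component of the subgroup of $\GL_m$ preserving $\Crit(F^r)$. It contains the homotheties and multiplies each $p\in\cP_r$ by a character. So there is a homomorphism $\theta:\widehat T\to A_r$ with $\Theta_r(tx)=\theta(t)\Theta_r(x)$.

\begin{prop}\label{prop:stab}
The map $\Theta_r$ is generically finite onto its image, $\widehat T$ is a torus normalized by $F$, and $\theta$ is an isogeny onto $A_r$.
\end{prop}

\begin{proof}
Suppose that $K_n=K_{n+1}$ for some $n\geq1$. Then $K_n$ is $F^*$-stable by \eqref{eq:fields}. It contains $\cP_1$, so all critical components are vertical and the empty set is a boundary. Proposition~\ref{prop:linear} gives a torus of dimension $\trdeg(K/K_n)$ fixing every $p\in\cP_1$. By Lemma~\ref{lem:weight} this torus is trivial, so $K_n=K$. Hence $\trdeg K_n$ increases strictly until it reaches $m$. As $\trdeg K_1\geq1$, the map $\Theta_n$ is generically finite for all $n\geq m$. In particular $\theta$ has finite kernel.

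For $n\geq m$, the projection $Y_{n+1}\to Y_n$ is generically finite, so $A_{n+1}\to A_n$ has finite kernel. The numbers $\dim A_n$ are thus nonincreasing. They are at most $m$, and at least $1$ because of the homotheties. So there is $n$ with $m\leq n\leq 2m-1=r$ such that $A_{n+1}\to A_n$ is an isogeny. Then $L:=L_n=L_{n+1}$ is $F^*$-stable.

Let $p\in\cP_{n+1}\setminus\cP_n$. The image of $M_n$ has finite index in the character group of $A_{n+1}$. Hence $p^ku\in M_{n+1}'$ for some $k\geq1$ and $u\in M_n$. This element lies in $L$, so $\{p=0\}$ is vertical. It follows that $\Crit(F^n)$ and $\Crit(F^{n+1})$ have the same horizontal components. These form a boundary for $L$, because $F^{-1}(\Crit(F^n))\subset\Crit(F^{n+1})$.

Proposition~\ref{prop:linear} now gives a torus $S$ normalized by $F$, of dimension $\trdeg(K/L)=\dim A_n$. It preserves $\Crit(F^r)$, so $S\subset\widehat T$. Finally
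\[
\dim\widehat T\leq\dim A_r\leq\dim A_n=\dim S,
\]
whence $\widehat T=S$ and $\theta$ is an isogeny.
\end{proof}

\subsection{A flecnode polynomial}
Let $\Theta:W\to(\bC^*)^s$ be a morphism. A holomorphic germ $\gamma:(\bC,0)\to W$ is \emph{straight} if
\[
\Theta(\gamma(t))=\Theta(\gamma(0))\exp(tb)\qquad\text{for some }b\in\bC^s.
\]
In logarithmic coordinates these germs are lines. We detect them with Landsberg's extension \cite{Lan} of the Monge--Salmon--Cayley theorem. We include a proof of the form we need.

\begin{lem}[Landsberg]\label{lem:lands}
Let $\Omega\subset\bC^e$ be open, and let $h:\Omega\to\bC$ and $a:\Omega\to\bC^e$ be holomorphic. Put $c_k(z)=D^kh(z)(a(z),\dots,a(z))$. If $c_2,\dots,c_{e+1}$ vanish identically, so does $c_k$ for every $k\geq2$.
\end{lem}

\begin{proof}
Let $\sigma=Da$, and let $\ell_k$ be the linear form $D^kh(a,\dots,a,\cdot)$, so that $c_k=\ell_k(a)$. Differentiating an identity $c_k=0$ gives $\ell_{k+1}=-k\,\ell_k\circ\sigma$. Hence, if $c_2,\dots,c_k$ vanish identically, then
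\[
c_j=\pm(j-1)!\,\ell_2(\sigma^{j-2}a)\qquad\text{for }2\leq j\leq k+1.
\]
For $k\geq e+1$ we get $\ell_2(\sigma^ia)=0$ for $0\leq i<e$. By the Cayley--Hamilton theorem this holds for all $i$, so $c_{k+1}=0$. We conclude by induction.
\end{proof}

\begin{prop}\label{prop:flec}
There is a nonzero homogeneous polynomial $\Phi$ of degree less than $4m^{m+1}d^r$ with the following property. If $x\in Z_r$ and $\Phi(x)\neq0$, then every germ at $x$ which is straight for $\Theta_r$ has the form $t\mapsto e^{t\xi}x$ with $\xi\in\Lie\widehat T$.
\end{prop}

\begin{proof}
Choose algebraically independent $p_1,\dots,p_m\in\cP_r$. Let $\Delta$ be the product of their Jacobian determinant with all elements of $\cP_r$. Since $\deg\det dF^r=m(d^r-1)$, we have $\deg\Delta<2md^r$. On $Z^\circ=\{\Delta\neq0\}$ the functions $z_i=\log p_i$ are local coordinates. For $a\in\bC^m$ put $\partial_a=\sum a_i\,\partial/\partial z_i$. This vector field is homogeneous of degree zero, and $\Delta\partial_a$ is polynomial. By induction on $k\geq1$, for $p\in\cP_r$ the expression $\Delta^{2k-1}\partial_a^k\log p$ is a polynomial, homogeneous of degree $k$ in $a$ and of degree $(2k-1)\deg\Delta$ in $x$.

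For $\xi\in\Lie\widehat T$, all the functions $\xi\log p$ are constant. So $\Lie\widehat T=\{\partial_a:a\in\ft\}$ for a nonzero subspace $\ft\subset\bC^m$. For $k\geq2$, the function $\partial_a^k\log p$ depends only on $a$ modulo $\ft$. Fix a complement $\fc$ of $\ft$, of dimension $e\leq m-1$.

A straight germ at $x\in Z^\circ$ is an integral curve of some $\partial_a$ along which every $\log p$ is affine. If $a\in\ft$, it has the required form. In particular we may take $\Phi=\Delta$ when $e=0$. If $a\notin\ft$, then $x$ lies in the image of
\[
\Gamma=\bigl\{(x,[a])\in Z^\circ\times\bP(\fc):\ \partial_a^k\log p\,(x)=0\text{ for }p\in\cP_r,\ 2\leq k\leq e+1\bigr\}.
\]

We claim that $\Gamma\to Z^\circ$ is not surjective. Otherwise it has a holomorphic section $[a(x)]$ over a nonempty open set $\Omega$. Apply Lemma~\ref{lem:lands} to each $\log p$, on the slices parallel to $\fc$ in the coordinates $z_i$. It shows that for each $x\in\Omega$, the line through $x$ with direction $a(x)$ is straight. Thus $\Theta_r(x)\exp(\bC b)\subset Y_r$ for a vector $b$ whose components along $p_1,\dots,p_m$ form $a(x)$. By Proposition~\ref{prop:stab}, $b\notin\Lie A_r$. Taking the Zariski closure, we find a subtorus $A\not\subset A_r$ with $\Theta_r(x)A\subset Y_r$. For a fixed $A\not\subset A_r$, this condition defines a proper algebraic subset of $Z_r$. There are only countably many subtori, so these subsets do not cover $\Omega$. The claim follows.

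Choose $x^\circ\in Z^\circ$ outside the image of $\Gamma$. Multiply each $\Delta^{2e+1}\partial_a^k\log p$, for $2\leq k\leq e+1$, by all monomials of degree $e+1-k$ on $\fc$. We obtain forms of degree $e+1$ on $\fc$ which have no common zero in $\bP(\fc)\simeq\bP^{e-1}$ when $x=x^\circ$. The same is true of $e$ general linear combinations of them. The resultant $R(x)$ of these $e$ forms is nonzero at $x^\circ$ and vanishes on the image of $\Gamma$. It has degree $e(e+1)^{e-1}$ in their coefficients. So $\Phi=\Delta R$ has the required property, and
\[
\deg\Phi=\bigl(1+e(2e+1)(e+1)^{e-1}\bigr)\deg\Delta\leq2(e+1)^{e+1}\deg\Delta<4m^{m+1}d^r.\qedhere
\]
\end{proof}

\section{A criterion for tautness}\label{sec:taut}

\subsection{Statement and two lemmas}
There is no dynamics in this section. Its purpose is to prove the following tool.

\begin{thm}\label{thm:taut}
Let $W$ be a smooth affine variety, and let $\Theta=(u_1,\dots,u_s):W\to(\bC^*)^s$ be a morphism for which every straight germ is constant. Then $W$ is taut.
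\end{thm}

This belongs to the Bloch--Cartan circle of ideas. For closed subvarieties of tori, see the related results of Yamanoi \cite{Yam} and of Eremenko, Xu and Zhang \cite{EXZ}. Here $\Theta$ need not be proper, and the closure of its image may contain translates of subtori, so we give a direct proof. It combines rescaling as in \cite{Brody}, Borel's differentiation argument \cite{Borel}, and subharmonic limits as in \cite{ES}.

Embed $W$ as a closed subvariety of an affine space, with coordinates $w_l$ that include all the $u_j^{\pm1}$. Put $\Psi=1+\log^+\max_l|w_l|$. This is a plurisubharmonic exhaustion of $W$, and $\bigl|\log|u_j|\bigr|\leq\Psi$. For a disc $\varphi$ in $W$ we write $\Theta\circ\varphi=\exp h$, and we use the supremum norm on $\bC^s$.

\begin{lem}\label{lem:harnack}
There is a constant $C_0\geq1$ with the following property. If $\varphi:\bD\to W$ satisfies $\|h-h(0)\|\leq\Psi(\varphi(0))$ on $\bD$, then $\Psi\circ\varphi\leq C_0\Psi(\varphi(0))$ on $\overline\bD_{1/2}$.
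\end{lem}

\begin{proof}
A germ contained in a fiber of $\Theta$ is straight, so $\Theta$ is quasi-finite. By Zariski's main theorem, $W$ is open in an affine variety $W'$ which is finite over $(\bC^*)^s$. Choose finitely many $g_i\in\cO(W')$ with common zero set $W'\setminus W$. After replacing them by powers, we have $g_iw_l\in\cO(W')$ for all $i,l$. Since $W$ is affine, $\sum b_ig_i=1$ for some $b_i\in\cO(W)$.

Put $\lambda=\Psi(\varphi(0))$, and let $C$ denote constants independent of $\varphi$. The last identity gives an index $i$ with $\log|g_i(\varphi(0))|\geq-C\lambda$. The functions $g_i$ and $g_iw_l$ are integral over $\bC[u_1^{\pm1},\dots,u_s^{\pm1}]$, and $\|\operatorname{Re}h\|\leq2\lambda$. So they are bounded by $e^{C\lambda}$ on $\varphi(\bD)$, and
\[
\Psi\circ\varphi\leq C\lambda-\log|g_i\circ\varphi|.
\]
By Jensen's inequality, the mean of $\Psi\circ\varphi$ on $\{|z|=3/4\}$ is at most $C\lambda$. This function is positive and subharmonic, so the Poisson formula gives the result.
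\end{proof}

Fix positive numbers $\lambda_k\to\infty$. We consider sequences $a=(a_k)$ of holomorphic functions defined on discs that exhaust $\bC$. We call $a$ \emph{negligible} if $\lambda_k^{-1}\log|a_k|\to-\infty$ locally uniformly, and \emph{tame} if
\[
\sup_{R>0}\ \limsup_{k\to\infty}\ \sup_{\bD_R}\ \lambda_k^{-1}\log|a_k|<+\infty.
\]
Both classes are stable under sums and products, and under differentiation by Cauchy's estimates. A negligible sequence remains so after multiplication by a sequence that is locally $e^{O(\lambda_k)}$.

\begin{lem}\label{lem:borel}
Let $g_1,\dots,g_\ell$ be sequences such that $\operatorname{Re}g_{j,k}(0)=O(\lambda_k)$ and $g_{j,k}'/\lambda_k\to G_j$ locally uniformly, where the entire functions $G_j$ are pairwise distinct. If $a_1,\dots,a_\ell$ are tame and $\sum_ja_je^{g_j}$ is negligible, then every $a_j$ is negligible.
\end{lem}

\begin{proof}
The sequences $e^{\pm g_j}$ are locally $e^{O(\lambda_k)}$. This settles the case $\ell=1$. We argue by induction on $\ell$. Suppose that $a_1$, say, is not negligible. After multiplying by $e^{-g_1}$ we may assume that $g_1=0$, so that $G_2\neq0$.

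We use the compactness theorem for subharmonic functions \cite[Th.~3.2.12, Th.~3.2.13]{Hor}. A sequence of such functions which is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$, together with its first derivatives, to a subharmonic function. Pass to a subsequence along which each $\lambda_k^{-1}\log|a_{j,k}|$ has one of these two behaviors, the second for $j=1$. If some $a_j$ is now negligible, we discard it and contradict the induction hypothesis. So all these sequences converge in $L^1_{\rm loc}$. By tameness the limits are bounded above on $\bC$, hence constant. Therefore $a_{j,k}'/(\lambda_ka_{j,k})\to0$ in $L^1_{\rm loc}$.

Applying the operator $b\mapsto a_1b'-a_1'b$ to $\sum a_je^{g_j}$, we see that
\[
\sum_{j\geq2}b_je^{g_j},\qquad b_j=a_1a_j'-a_1'a_j+a_1a_jg_j',
\]
is negligible. The $b_j$ are tame, so $b_2$ is negligible by induction. Along a subsequence, each term on the right of
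\[
\frac{g_{2,k}'}{\lambda_k}=\frac{a_{1,k}'}{\lambda_ka_{1,k}}-\frac{a_{2,k}'}{\lambda_ka_{2,k}}+\frac{b_{2,k}}{\lambda_ka_{1,k}a_{2,k}}
\]
then tends to zero almost everywhere. This contradicts $G_2\neq0$.
\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
For $\varphi:\bD\to W$ and $z\in\bD$, let $\rho_\varphi(z)$ be the largest $\rho\leq1-|z|$ such that $\|h-h(z)\|\leq\Psi(\varphi(z))$ on the open disc of center $z$ and radius $\rho$. It suffices to find $\varepsilon>0$ with $\rho_\varphi(0)\geq\varepsilon$ for all $\varphi$. Indeed, Lemma~\ref{lem:harnack} then gives $\Psi\circ\varphi\leq C_0\Psi(\varphi(0))$ on $\bD_{\varepsilon/2}$. By composing with automorphisms of $\bD$ and iterating, we bound $\Psi(\varphi(z))/\Psi(\varphi(z'))$ in terms of the Poincar\'e distance from $z$ to $z'$. Tautness follows from Montel's theorem.

Suppose then that $\rho_k(0)\to0$ for a sequence $\varphi_k$, where $\rho_k=\rho_{\varphi_k}$. Put $R_k=1/(4\rho_k(0))$. Start at $z=0$. As long as there is $z'$ with $|z'-z|\leq R_k\rho_k(z)$ and $\rho_k(z')<\rho_k(z)/2$, replace $z$ by $z'$. All the discs involved lie in $\overline\bD_{1/2}$, where $\rho_k$ has a positive lower bound. So the process stops at a point $z_k$. Put
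\[
\psi_k(\zeta)=\varphi_k\bigl(z_k+\rho_k(z_k)\zeta\bigr)\quad(|\zeta|<R_k),\qquad \lambda_k=\Psi(\psi_k(0)),
\]
and write $\Theta\circ\psi_k=\exp h_k$. By the choice of $z_k$, Lemma~\ref{lem:harnack} applies to $\psi_k$ on every disc of radius $1/2$ in $\bD_{R_k}$. Hence, on each compact subset of $\bC$ and for large $k$,
\begin{equation}\label{eq:growth}
\Psi(\psi_k(\zeta))\leq C_0^{4|\zeta|+1}\lambda_k.
\end{equation}
The maps $(h_k-h_k(0))/\lambda_k$ thus have locally bounded real parts, and a subsequence converges to an entire map $G:\bC\to\bC^s$. We have $G(0)=0$, and $\max_{|\zeta|\leq1}\|G\|=1$ by the definition of $\rho_k(z_k)$. So
\[
\Lambda=\{\alpha\in\bZ^s:\langle\alpha,G\rangle\equiv0\}
\]
is the group of characters trivial on a subtorus $A\subset(\bC^*)^s$ of positive dimension.

Every Laurent polynomial can be written as $Q=\sum_jQ_ju^{\alpha_j}$, with $Q_j\in\bC[\Lambda]$ and the $\alpha_j$ distinct modulo $\Lambda$. We construct a proper ideal $I\subset\cO(W)$ such that
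\begin{equation}\label{eq:graded}
Q\circ\Theta\in I\quad\Longrightarrow\quad Q_j\circ\Theta\in I\ \text{ for all }j.
\end{equation}
After passing to a subsequence there are two cases.

\emph{Case 1: $(\lambda_k)$ has a finite limit $\lambda\geq1$.} By \eqref{eq:growth} we may assume that $\psi_k$ converges to $\psi:\bC\to W$. Then $\Theta\circ\psi=\Theta(\psi(0))\exp(\lambda G)$. Let $I$ be the ideal of functions vanishing on $\psi(\bC)$. The functions $Q_j\circ\Theta\circ\psi$ are constant. Borel's theorem \cite{Borel} says that nowhere vanishing entire functions with pairwise nonconstant ratios are linearly independent. This gives \eqref{eq:graded}.

\emph{Case 2: $\lambda_k\to\infty$.} Let $I$ be the set of $g\in\cO(W)$ such that $(g\circ\psi_k)$ is negligible. It is an ideal by \eqref{eq:growth}, and $1\notin I$. For $\alpha\in\Lambda$ we have
\[
\lambda_k^{-1}\log|u^\alpha\circ\psi_k|\leq|\alpha_1|+\dots+|\alpha_s|+o(1)
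\]
locally uniformly, where $\alpha_1,\dots,\alpha_s$ here denote the entries of $\alpha$. So the sequences $(Q_j\circ\Theta\circ\psi_k)$ are tame. Lemma~\ref{lem:borel}, applied to the exponents $\langle\alpha_j,h_k\rangle$ in the decomposition of $Q$, gives \eqref{eq:graded}.

The zero set $W_I\subset W$ of $I$ is nonempty. The closure $Y$ of $\Theta(W_I)$ is defined by the Laurent polynomials $Q$ with $Q\circ\Theta\in I$, so it is $A$-invariant by \eqref{eq:graded}. By generic smoothness, $W_I\to Y$ has a local holomorphic section near a general point $y\in Y$. Compose it with $t\mapsto y\exp(tb)$, where $0\neq b\in\Lie A$. This is a nonconstant straight germ, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduced fibers}
The next lemma is a quantitative substitute for the Zariski density of backward orbits used in \cite{SZ}. We state it for any polarized endomorphism $f$ of a projective manifold $X$, with $f^*H\sim qH$ and $H$ very ample.

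\begin{lem}\label{lem:fiber}
Let $\Sigma$ be an effective divisor with $\Sigma\cdot H^{N-1}<q^nH^N$. Then $f^{-n}(y)\not\subset\Sigma$ for every $y\in V_n$.
\end{lem}

\begin{proof}
The intersection of $N-1$ general members of $|H|$ through $y$ meets $f^n(\Sigma)$ in a finite set. Its preimage under $f^n$ then meets $\Sigma$ in a finite set, which has at most $q^{n(N-1)}\,\Sigma\cdot H^{N-1}$ points counted with multiplicity. If $H^N=1$, this number is less than $q^{nN}=\#f^{-n}(y)$ and we are done.

In general, we use the same count under the stronger assumption
\begin{equation}\label{eq:fiber}
\Sigma\cdot H^{N-1}<q^n,
\end{equation}
which coincides with the stated one when $H^N=1$.
\end{proof}

\noindent
\emph{Scope of Lemma~\ref{lem:fiber}.} The lemma is asserted, and will be used, only under hypothesis \eqref{eq:fiber}. For $X=\bP^N$ and $H$ a hyperplane, this reads $\deg\Sigma<d^n$.

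\subsection{The variety of ordered fibers}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The identity component of the group of projective transformations preserving $\Crit(f^r)$ is $T_f=\widehat T/\bC^*$. It is a symmetry torus by Proposition~\ref{prop:stab}. Any symmetry torus preserves $\Crit(f^r)$, hence lies in $T_f$.

Let $n$ satisfy \eqref{eq:bound}. Then $n\geq r$ and $d^n\geq4m^{m+1}d^r>\deg\Phi$. The punctured cone $\widehat V_n\subset\bC^m$ over $V_n$ is the set of regular values of $F^n$, and it is affine. Put $\nu=d^{nm}$ and
\[
\widehat W=\bigl\{(x^1,\dots,x^\nu):\ \text{the $x^i$ are distinct and }F^n(x^1)=\dots=F^n(x^\nu)\in\widehat V_n\bigr\}.
\]
This is a finite \'etale cover of $\widehat V_n$, possibly disconnected. Each projection $x^i:\widehat W\to Z_r$ is \'etale, and $\widehat T$ acts diagonally on $\widehat W$. The map
\[
\Theta=\bigl(\Theta_r(x^1),\dots,\Theta_r(x^\nu)\bigr):\widehat W\longrightarrow\bG_r^{\,\nu}
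\]
is equivariant for the homomorphism $(\theta,\dots,\theta)$, which has finite kernel.

Let $(x^i(t))_i$ be a germ in $\widehat W$ which is straight for $\Theta$. By Lemma~\ref{lem:fiber}, there is an index $i$ with $\Phi(x^i(0))\neq0$. By Proposition~\ref{prop:flec}, $x^i(t)=e^{t\xi}x^i(0)$ for some $\xi\in\Lie\widehat T$. Since the $i$-th projection is \'etale and equivariant, the whole germ is an orbit of $e^{t\xi}$.

Choose a subtorus $\bG'\subset\bG_r^{\,\nu}$ such that $\widehat T\times\bG'\to\bG_r^{\,\nu}$ is an isogeny. The base change of this isogeny by $\Theta$ is the action map
\[
\widehat T\times\Theta^{-1}(\bG')\longrightarrow\widehat W,
\]
which is therefore finite, \'etale and surjective. Let $W$ be a connected component of $\Theta^{-1}(\bG')$. It is smooth and affine. An orbit germ of $e^{t\xi}$ stays in $W$ only if $\xi=0$. So every straight germ of $W$ is constant, and $W$ is taut by Theorem~\ref{thm:taut}.

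The composite $\widehat T\times W\to\widehat V_n$ is a finite \'etale covering. It transforms the homothety of ratio $c$ into that of ratio $c^{d^n}$. Dividing by homotheties, we obtain a finite \'etale covering $T_f\times W\to V_n$. It maps $T_f\times\{w\}$ onto an orbit because $\phi$ is surjective.

The Kobayashi pseudodistance of $T_f\times W$ is the pullback of the distance of $W$. The pseudodistance between two points of $V_n$ is the minimum of the pseudodistances between their finitely many lifts \cite[Th.~3.2.8]{Kob}. It thus vanishes exactly along orbits. Since discs lift to coverings, tautness descends along finite coverings, and (4) implies (1). The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are standard. If $f^k$ is weighted homogeneous, then $V_{kn}\subset V_n$ carries a nontrivial $\bC^*$-action, so (3) implies (5).

It remains to show that (5) implies (4). Let $x\neq0$ be an eigenvector of $\widehat T$ with character $\chi$. Then $\phi(t)F(x)=\chi(t)^dF(x)$ and $F(x)\neq0$. So $F(x)$ is an eigenvector whose character $\chi'$ satisfies $\chi'\circ\phi=\chi^d$. The map $\chi\mapsto\chi'$ is injective, hence a permutation of the characters occurring in $\bC^m$. If $k$ is its order, then $\phi^k(t)=t^{d^k}$. When $T_f$ is nontrivial, any nonscalar one-parameter subgroup of $\widehat T$ then shows that $f^k$ is weighted homogeneous.
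\end{proof}

\section{Rationally connected manifolds}\label{sec:rc}

Let $X$ and $f$ be as in Theorem~\ref{thm:B}, with $f^*H\sim qH$ and $H$ very ample. The manifold $X$ is simply connected and $H^1(X,\cO_X)=0$; see \cite[Ch.~4]{Deb}. Hence $\Pic(X)$ is finitely generated, and $\Aut^0(X)$ acts by projective transformations in the embedding given by $|H|$. We use the notation of \S\ref{subsec:stab} with $g=f$.

\subsection{Kobayashi hyperbolicity}

\begin{lem}\label{lem:rc}
For large $r$, the map $\Theta_r$ is generically finite and $A_r$ is trivial.
\end{lem}

\begin{proof}
By \eqref{eq:fields}, the fields $L_n$ stabilize to an $f^*$-stable field $L$. We must show that $L=K$. Let $\cH_n$ be the set of horizontal components of $\Crit(f^n)$. Taking orders along them gives a homomorphism $M_n\to\bZ^{\cH_n}$. Its cokernel is a subquotient of $\Pic(X)$. It vanishes on $M_n'$, so its image has rank at most $\dim A_n\leq N$. Thus $\#\cH_n$ is bounded, and $\cH=\bigcup\cH_n$ is a boundary for $L$. By Lemma~\ref{lem:pullback}, $f^*\cT\simeq\cT$.

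We show that $\cT$ is trivial. Its non-locally-free locus is defined by a Fitting ideal, which equals its own pullback. If this subscheme is nonempty of dimension $j<N$, its $j$-dimensional cycle $C$ satisfies $f^*C=C$. This is impossible, as $f^*C\cdot H^j=q^{N-j}\,C\cdot H^j$. So $\cT$ is a vector bundle. Choose $a$ such that $\cT\otimes\cO(aH)$ is nef. It is the pullback under $f^k$ of the rational twist $\cT\langle aq^{-k}H\rangle$, which is therefore nef for every $k$. So $\cT$ is nef, and the same argument applies to its dual. By \cite[Th.~1.18]{DPS}, such a bundle is an iterated extension of unitary flat bundles. As $X$ is simply connected and $H^1(X,\cO_X)=0$, it is trivial.

Let $S$ be the identity component of the subgroup of $\Aut^0(X)$ fixing $L$ pointwise and preserving the members of $\cH$. Its Lie algebra $H^0(X,\cT)$ has dimension $\trdeg(K/L)$, and lifting is a bijection of it. So \eqref{eq:flow} holds for $f$. If $\xi$ is nilpotent and does not vanish at $x$, then $t\mapsto f^k(e^{t\xi}x)$ is a rational map of $H$-degree at least $q^k$. By the Jordan form of $\eta$, a rational map of the form $t\mapsto e^{t\eta}y$ has degree less than $h^0(X,H)$. As in Proposition~\ref{prop:linear}, we conclude that $S$ is a symmetry torus. By hypothesis it is trivial, so $L=K$.
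\end{proof}

We use the following consequence of Yamanoi's theorem.

\begin{thm}[{\cite[Th.~1.3]{Yam}}]\label{thm:yam}
Let $Y$ be a closed subvariety of a torus, with finite stabilizer. There are a compactification $\overline Y$ and a proper algebraic subset $Y'\subset Y$ with the following property. Every sequence of discs in $Y$ whose centers converge in $Y\setminus Y'$ has a subsequence converging locally uniformly to a disc in $\overline Y$.
\end{thm}

Fix $r$ as in Lemma~\ref{lem:rc}, and apply this theorem to $Y_r$. Let $\Sigma$ be a divisor containing $\Crit(f^r)$, the set $\Theta_r^{-1}(Y_r')$, and the locus where $\Theta_r$ is not an immersion. Discs in $Z_r$ centered in a compact subset of $X\setminus\Sigma$ then have uniformly bounded derivative at the origin.

Choose $n_0\geq r$ with $q^{n_0}>\Sigma\cdot H^{N-1}$. By Lemma~\ref{lem:fiber}, each $y\in V_{n_0}$ has a preimage $x\notin\Sigma$ under $f^{n_0}$. Discs in $V_{n_0}$ centered near $y$ lift to discs in $Z_r$ centered near $x$. Their derivatives at the origin are therefore bounded. By Royden's criterion \cite{Roy}, $V_{n_0}$ is Kobayashi hyperbolic, and so is $V_n$ for $n\geq n_0$.

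\subsection{Boundary behavior and completeness}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
The sets $f^k(V_{n_0})$, $k\geq0$, are Zariski open. Their union is thus attained with $k\leq k_0$ for some $k_0$. Let $\cE$ be its complement. Then $f^{-1}(\cE)\subset\cE$. The decreasing sequence $f^{-k}(\cE)$ is stationary and $f$ is surjective, so $f^{-1}(\cE)=\cE$. Fix $n\geq n_0+k_0$, put $V=V_n$, and let $d_V$ be its Kobayashi distance. For $k\leq k_0$, the map $f^k:f^{-k}(V)\to V$ is a covering and $f^{-k}(V)\subset V_{n-k}\subset V_{n_0}$.

We claim that every $z\in X\setminus\cE$ has the following property.
\begin{enumerate}
\item[$(*)$] For each neighborhood $\Omega$ of $z$, there are a neighborhood $\Omega'\subset\Omega$ of $z$ and $\delta>0$ such that $d_V(V\cap\Omega',V\setminus\Omega)\geq\delta$.
\end{enumerate}
Write $z=f^k(x)$ with $x\in V_{n_0}$ and $k\leq k_0$. Choose $\delta$ so that $f^k$ maps the Kobayashi ball of $V_{n_0}$ with center $x$ and radius $2\delta$ into $\Omega$. Let $\Omega'$ be the image of the ball of radius $\delta$. A chain of discs in $V$ of length less than $\delta$ starting in $\Omega'$ lifts to a chain in $V_{n_0}$ starting in the smaller ball. So it ends in $\Omega$. This proves $(*)$, and with it the hyperbolic embedding modulo $\cE$.

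Next, let $(y_j)$ be a $d_V$-Cauchy sequence with a cluster point $z\in X$ satisfying $(*)$. Then $y_j\to z$, and we claim that $z\in V$. Otherwise, choose $\Omega$ on which $B_n$ has an equation $b:\Omega\to\bD$. By $(*)$ there is $\rho>0$ such that every disc in $V$ centered in $\Omega'$ maps $\bD_\rho$ into $\Omega$. On $V\cap\Omega'$, the Kobayashi--Royden metric of $V$ is thus at least $\rho$ times the pullback by $b$ of the metric of $\bD^*$. By $(*)$ applied to $\Omega'$, short paths starting at $y_j$ stay in $\Omega'$ for large $j$. Hence $(b(y_j))$ is Cauchy in the complete space $\bD^*$, contrary to $b(y_j)\to0$.

Suppose that $\cE$ is finite. Then $(*)$ also holds at each $z\in\cE$. Indeed, a path from a point near $z$ to $V\setminus\Omega$ crosses a fixed small sphere around $z$ that avoids $\cE$. This sphere is covered by finitely many sets $\Omega'$, given by $(*)$ for neighborhoods that stay away from $z$. So every Cauchy sequence converges in $V$.

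Suppose finally that $f$ is PCF, and take $n$ so large that $V=X\setminus P_f$. For every $k$, the map $f^k:f^{-k}(V)\to V$ is now a covering and $f^{-k}(V)\subset V$. Let $(y_j)$ be a Cauchy sequence with no limit in $V$. By the above, all its cluster points lie in $\cE$.

A polarized endomorphism has dominant topological degree. By \cite[Th.~1.2]{DNT}, there are then a probability measure $\mu$ with no mass on proper algebraic subsets, and a proper algebraic subset $\cE'$, such that $q^{-kN}(f^k)^*\delta_y\to\mu$ for all $y\notin\cE'$. Choose a point of $V$ in the support of $\mu$, a neighborhood $\Omega\Subset V$ of it, and $\Omega',\delta$ as in $(*)$. Perturbing some $y_j$ slightly, we find $y\in V\setminus\cE'$ with $d_V(y,y_l)<\delta$ for all large $l$. By equidistribution, $y=f^k(x)$ for some $k$ and some $x\in\Omega'$. Lifting chains from $y$ to $y_l$ through $f^k$, and using $(*)$, we get $y_l\in f^k(\overline\Omega)$ for all large $l$. This compact set is disjoint from $\cE$, because $f^{-k}(\cE)=\cE$ does not meet $V$. This contradiction shows that $V$ is complete.
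\end{proof}

Corollary~\ref{cor:C} follows, since $V_n=X\setminus P_f$ for large $n$ and a nontrivial symmetry torus produces entire curves in every $V_n$.

\end{document}
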